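\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}
\newtheorem{proposition}[theorem]{\sc Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{\sc Remark}

\newcommand\bA{{\mathbb A}}
\newcommand\bC{{\mathbb C}}
\newcommand\bK{{\mathbb K}}
\newcommand\bP{{\mathbb P}}
\newcommand\cA{{\mathcal A}}
\newcommand\cK{{\mathcal K}}
\newcommand\cO{{\mathcal O}}
\newcommand\cR{{\mathcal R}}
\newcommand\ant{{\rm ant}}
\newcommand\Det{{\rm Det}}
\newcommand\GL{{\rm GL}}
\newcommand\PGL{{\rm PGL}}
\newcommand\Nm{{\rm Nm}}
\newcommand\Tr{{\rm Tr}}
\newcommand\Vol{{\rm Vol}}

\title{Birationally non-homogeneous fibrations\\ over linear algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

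\maketitle

\begin{abstract}
Over the affine line, and more generally over any complex affine variety, we construct a smooth
projective family of rationally connected sixfolds whose stable birational type has maximal
variation. In particular, every connected algebraic group that is not anti-affine carries a smooth
rationally connected fibration which is not birationally homogeneous. The construction starts from
a homogeneous projective bundle over an elliptic curve.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

A smooth projective morphism $f : X \to G$ to a connected complex algebraic group will be called
\emph{birationally homogeneous} if $X$ is birational over $G$ to each of its translates. The very
general fibres of $f$ are then birational to one another. Since polarized integral variations of
Hodge structure on $G$ have no moduli, one may ask whether smoothness alone forces this last
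property. It does so for two classes of fibres, at opposite ends of the classification of varieties.

\smallskip

\noindent
{\rm (i)} \emph{Flag varieties.} These are rigid, and much more is known. Principal bundles under a
connected reductive group are trivial over the affine line \cite{RR84}. Over an abelian variety,
the homogeneous bundles were classified by Brion \cite{Br12}. An arbitrary bundle there becomes
generically trivial after an isogeny if the group has no factor of type $E_8$; this is a theorem of
Bruneaux \cite{Bru25}, on a question of Colliot-Th\'el\`ene and Iyer.

\smallskip

\noindent
{\rm (ii)} \emph{Varieties having a good minimal model.} Extending work of Migliorini and Kov\'acs,
Viehweg and Zuo showed that a smooth family of such varieties over $\bC$, $\bC^*$ or an elliptic
curve is birationally isotrivial \cite{VZ01}. Over an abelian variety, Meng and Popa showed that it
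is birational to a product after an isogeny, and conjectured that no assumption on the fibres is
needed \cite{MP21}.

\smallskip

We consider here rationally connected fibres. Their birational type turns out to be unconstrained
on every affine base:

\begin{theorem}\label{thm:main}
Let $B$ be an irreducible affine complex variety. There exists a smooth projective morphism
$f : X \to B$, with rationally connected fibres of dimension $6$, such that a very general fibre
of $f$ is stably birational to only countably many fibres.
\end{theorem}

The dimension of the fibres does not depend on $B$. When $B$ is an affine space, the variations of
Hodge structure of $f$ have trivial monodromy and are therefore constant. So this variation of
birational types is invisible to the period map. For algebraic groups we obtain:

\begin{corollary}\label{cor:main}
{\rm (i)} There exists a smooth projective rationally connected sevenfold with a morphism to
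$\bP^1$, smooth over $\bA^1$ with rationally connected fibres, such that each stable birational type
occurs at most countably many times among these fibres.

\smallskip

\noindent
{\rm (ii)} Let $G$ be a connected algebraic group, and $G_{\ant}$ its largest anti-affine subgroup.
There exists a smooth projective morphism $X \to G$ with rationally connected fibres, such that
the group of left translations preserving the birational type of $X$ over $G$ contains $G_{\ant}$
with countable index.
\end{corollary}

Thus, the lower bound of three singular fibres over $\bP^1$ in \cite{VZ01} fails for rationally
connected varieties, even up to stable birational equivalence. Our method says nothing about
complete bases: it does not decide the conjecture of Meng and Popa, nor whether the last singular
fibre in Corollary \ref{cor:main} (i) can be removed.

Variation of stable birational types was established for hypersurfaces by Shinder \cite{Sh22}, and
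studied further by Schreieder \cite{Sc19} and by Nicaise and Ottem \cite{NO22}. Their families have
many singular fibres. As in \cite{Sh22, NO22}, we use the specialization map of Nicaise and Shinder
\cite{NS19} (see also \cite{KT19}). The new difficulty is to move a birational type without ever
meeting a discriminant.

For this we use del Pezzo surfaces of degree $6$. It is known that they are governed by a quadratic
and a cubic algebra, and that they degenerate in two independent ways, corresponding to the summands
of the root system $A_1 + A_2$ (see \cite{Bl10, AHTV19, Ku21}). Starting from the homogeneous bundle
of \cite[Example 3.8 (ii)]{Br12}, we construct a family $S \to \bP^1 \times \bP^1$ of such surfaces
in which each kind of degeneration depends on one coordinate only, and the two kinds occur at
different points of the fibres (Proposition \ref{prop:sep}). We then restrict $S$ to the graph of a
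variable automorphism $g$ of $\bP^1$; collisions of critical values create no singularity. After
twisting by a cyclic group of order $6$, the stable birational type of this restriction depends on
$g$. Indeed, as $g$ tends to infinity the restriction breaks into two components, on which rational
points are obstructed at the primes $2$ and $3$ respectively (Proposition \ref{prop:count}). The
twisting is spread out over a rational surface in Subsection \ref{subsec:family}, and a base change
in Subsection \ref{subsec:bc} turns the result into a statement on varieties over $\bC$.

\bigskip

\noindent
{\bf Notation and conventions.}
We work over $\bC$. Vector fields are holomorphic and defined locally in the analytic topology.
For a vector bundle $V$, we denote by $\bP(V)$ the bundle of lines in $V$.

We use the resolution of singularities that is functorial for smooth morphisms, algebraic or analytic
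\cite[Theorems 3.36 and 3.45]{Ko07}. Local flows, and hence vector fields, lift to this resolution.
By \cite{GHS03}, a fibration over a curve with rationally connected general fibre has a section, and
a fibration with rationally connected base and general fibre has a rationally connected total space.

Recall finally a standard consequence of the existence of Hilbert schemes. In a smooth projective
family, the pairs of parameters with stably birational fibres form a countable union of locally closed
sets, compatibly with extensions of algebraically closed fields. Likewise, rational maps between the
fibres of two families are parametrized by countably many varieties.

\section{Construction}
\label{sec:con}

\subsection{The norm of a homogeneous projective bundle}
\label{subsec:norm}

Let $E$ be the elliptic curve having a group automorphism $\omega$ of order $3$, and
$\pi : E \to \bP^1$ the quotient by $\omega$. The fixed points of $\omega$ form a subgroup
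$\{0, \pm \eta\}$. Their images form the branch locus $R' \subset \bP^1$. We denote by $v$ a
coordinate on this line.

The symmetric square $P$ of $E$ is a $\bP^1$-bundle over $E$ via the sum. It is homogeneous, since
translation by $f \in E$ acts on $P$ and lifts translation by $2f$. The subgroup $E[2]$ acts on each
fibre $P_e$ as a Klein four-group. Let
$$
j : E \times E \longrightarrow P, \quad (t,e) \longmapsto \{t, e - t\}.
$$
The section $E_0 := j(\{0\} \times E)$ satisfies $j^*E_0 = \{t = 0\} + \{t = e\}$. Hence the direct
image $N$ of $\cO_P(E_0)$ is an extension of $\cO_E([0])$ by $\cO_E$. Moreover, $P = \bP(N)$ and
\begin{equation}\label{eqn:taut}
j^*\cO_P(1) = \cO(\{t = 0\} + \{t = e\} - \{e = 0\}).
\end{equation}

The \emph{norm} of $N$ is the vector bundle of rank $8$ on $\bP^1$
$$
V := \big( \pi_*(N \otimes \omega^*N \otimes \omega^{2*}N) \big)^{\omega},
$$
where $\omega$ permutes the factors cyclically. It has a filtration with quotients $\cO$,
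$\pi_*\cO_E([0])$, $\pi_*\cO_E(2[0])$, $\cO(1)$, of degrees $0,-2,-1,1$. Thus,
\begin{equation}\label{eqn:deg}
\deg V = -2.
\end{equation}
For $v \notin R'$, the decomposable tensors form a Segre threefold
$T_v = \prod_{\pi(e) = v} P_e \subset \bP(V_v)$. Let $T \subset \bP(V)$ be the closure of the union of
these threefolds.

We will need local equations. Write locally
$\pi_*\cO_E = \cA = \cO[\theta]/(\theta^3 - \delta)$, where $\delta$ is an equation of $R'$ (a unit
away from $R'$). For $x = x_0 + x_1 \theta + x_2 \theta^2 \in \cA$, the product of the two other
conjugates of $x$ is
$$
x^{\#} = (x_0^2 - \delta x_1 x_2) + (\delta x_2^2 - x_0 x_1)\theta + (x_1^2 - x_0 x_2)\theta^2,
$$
and $x x^{\#} = \Nm(x)$. A trivialization of $N$ identifies $V$ with
$\cO \oplus \cA \oplus \cA \oplus \cO$. The points $(p,x,y,q)$ of $T$ then satisfy
\begin{equation}\label{eqn:T}
x^{\#} = p y, \quad y^{\#} = q x, \quad xy = pq.
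\end{equation}
The group $\GL_2(\cA)$ acts on $T$. The chart $p = 1$ consists of the points $(1,x,x^{\#},\Nm(x))$,
and a unipotent subgroup acts on it by translations of $x$.

\begin{lemma}\label{lem:T}
For $v \in R'$, let $\Lambda_v \subset \bP(V_v)$ be the line on which all coordinates except $x_2$
and $y_2$ vanish.

\smallskip

\noindent
{\rm (i)} Any point of $T$ outside these three lines can be moved to $(1,0,0,0)$ by $\GL_2(\cA)$.

\smallskip

\noindent
{\rm (ii)} Near any point of $T \cap \Lambda_v$, the variety $T$ is smooth and has coordinates
$t_1,\ldots,t_4$ such that $\delta = t_1^3 + t_2 t_3$ and $\Lambda_v = \{t_1 = t_2 = t_3 = 0\}$.
\end{lemma}

\begin{proof}
(i) This is clear when $\delta \neq 0$. Suppose that $\delta = 0$; it suffices to achieve $p \neq 0$.
A one-parameter subgroup of $\GL_2(\bC)$ replaces $p$ with $p + 3 t x_0 + 3 t^2 y_0 + t^3 q$. If this
polynomial is zero, then (\ref{eqn:T}) gives $x_1 = y_1 = 0$, so that the point lies on $\Lambda_v$.

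(ii) By symmetry we may work in the chart $x_2 = 1$. There, (\ref{eqn:T}) gives
$$
x_0 = x_1^2 - p y_2, \quad y_0 = -x_0 y_2 - x_1 y_1, \quad q = y_1^2 - y_0 y_2, \quad
\delta = x_1^3 + p(y_1 - x_1 y_2).
$$
These equations define a smooth fourfold, which therefore coincides locally with $T$. Take
$(t_1,t_2,t_3,t_4) = (x_1, p, y_1 - x_1 y_2, y_2)$.
\end{proof}

Next, we extend Cayley's hyperdeterminant across $R'$. Let $\tau(x) := x_2 = \Tr(x/3\theta^2)$. Every
linear form on $V$ may be written locally as
\begin{equation}\label{eqn:w}
w = c p + \tau(\alpha x) + \tau(\beta y) + c' q \qquad (c,c' \in \cO, \ \alpha, \beta \in \cA).
\end{equation}
Away from $R'$, this is a trilinear form. With $\alpha' := \alpha/3\theta^2$ and
$\beta' := \beta/3\theta^2$, its hyperdeterminant is
$$
\Det(w) = \big( cc' - \Tr(\alpha'\beta') \big)^2 - 4\, \Tr\big((\alpha'\beta')^{\#}\big)
+ 4 c\, \Nm(\beta') + 4 c'\, \Nm(\alpha').
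$$
Let $\gamma := \alpha\beta$. Then $\Tr(\alpha'\beta') = \gamma_1/3\delta$ and
$\Tr((\alpha'\beta')^{\#}) = (\gamma_1^2 - \gamma_0\gamma_2)/27\delta^2$. Hence
$\Delta := 27\delta^2\, \Det$ is regular, and given by
\begin{equation}\label{eqn:Delta}
\Delta(w) = 3(3\delta cc' - \gamma_1)^2 - 4(\gamma_1^2 - \gamma_0\gamma_2)
+ 4c\, \Nm(\beta) + 4c'\, \Nm(\alpha).
\end{equation}
Globally, $\Det$ takes values in $\Nm(\det N)^{-2} = \cO(-2)$. As $R'$ has three points,
\emph{$\Delta$ is a quartic form on $V^*$ with values in $\cO(4)$}.

\subsection{A family of sextic del Pezzo surfaces}
\label{subsec:pencil}

Taking the norm of the inclusion $j^*\cO_P(-1) \to N$ yields a morphism $J : E \times \bP^1 \to T$
over $\bP^1$. For $v \notin R'$, it sends $(t,v)$ to $(j(t,e))_{\pi(e) = v}$. The norm of the divisor
(\ref{eqn:taut}) is $3\{t = 0\}$, plus the graph of $\pi$, minus a fibre over $\bP^1$. Thus,
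$J^*\cO(1)$ is the pull-back of $\cO_E(6[0])$, and we obtain a restriction map
\begin{equation}\label{eqn:res}
V^* \longrightarrow H^0(E, \cO_E(6[0])) \otimes \cO_{\bP^1}.
\end{equation}
Denote its kernel by $\cK$. Translation by $\pm\eta$ commutes with $\omega$. Hence the subgroup
$E[2] \times \langle \eta \rangle$ of $E$ acts on $\bP(V)$, on $T$ and on $\bP(\cK)$; the map $J$ is
equivariant for its action on $t$ by translations.

\begin{lemma}\label{lem:pencil}
We have $\cK \cong \cO(1)^{\oplus 2}$, so that $\bP(\cK) = \bP^1 \times \bP^1$ with coordinates
$(u,v)$. The restriction of $\Delta$ to $\cK$ is a binary quartic in $u$, independent of $v$, with four
distinct roots. For $v \notin R'$, the map $J$ identifies $E$ with the base locus of the pencil
$\cK_v$ on $T_v$.
\end{lemma}

\begin{proof}
We begin with a classical computation on a single fibre (compare the hypercubes of \cite{BH16}).
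Let $v \notin R'$. The map $E \to T_v$ is given by three pairwise non-isomorphic line bundles
$L_1,L_2,L_3$ of degree $2$. By the base-point-free pencil trick,
$H^0(L_1) \otimes H^0(L_2) \cong H^0(L_1L_2)$. This embeds $E$ in a smooth quadric
$Q = \bP^1 \times \bP^1 \subset \bP^3$. By the same trick, (\ref{eqn:res}) is surjective at $v$, and
its kernel consists of the forms
$$
w_s = s m_1 \otimes m_2 - s m_2 \otimes m_1, \qquad s \in H^0(L_4), \quad L_4 := L_1L_2L_3^{-1},
$$
where $m_1,m_2$ is a basis of $H^0(L_3)$.

Neither $L_3$ nor $L_4$ is isomorphic to $L_1$ or $L_2$. So the line in $\bP^3$ spanned by a divisor
of $|L_3|$ or $|L_4|$ meets $Q$ exactly in that divisor. Fix a point of the third factor of $T_v$,
corresponding to a section $m$ of $L_3$. The forms $w_s$ restrict over this point to the planes $sm$,
which meet in the line spanned by the divisor of $m$. Hence the base locus is $E$.

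Now fix $s$. Then $\Det(w_s) = 0$ if and only if the pencil of planes $sm$ is tangent to the dual
quadric, that is, if and only if the line spanned by the divisor of $s$ is tangent to $Q$. This happens
exactly for the four non-reduced divisors of $|L_4|$.

Thus, $\cK$ has rank $2$. The image of (\ref{eqn:res}) has degree at most $0$, so that
$\deg \cK \geq 2$ by (\ref{eqn:deg}). Two generators of $E[2]$ lift to anticommuting operators on
each $N_e$, and hence on the triple tensor product $V_v$. So $E[2]$ acts faithfully on the general
fibre of $\bP(\cK)$, where it has no fixed point. In particular, $\bP(\cK)$ has no negative section,
that is, $\cK \cong \cO(k)^{\oplus 2}$ with $k \geq 1$. The coefficients of $\Delta_{\vert \cK}$ are
sections of $\cO(4 - 4k)$, not all zero. Therefore $k = 1$ and these coefficients are constant.
\end{proof}

Let $R \subset \bP^1$ be the set of roots of this quartic, and let
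$$
(u,v) : S \longrightarrow \bP^1 \times \bP^1
$$
be the family of hyperplane sections of the $T_v$ defined by $\cK$. The fibre $S_{u,v}$ is a smooth
del Pezzo surface of degree $6$ if $u \notin R$ and $v \notin R'$. The whole construction rests on the
following property of the other fibres.

\begin{proposition}\label{prop:sep}
Let $z \in S$ be a point at which the morphism $(u,v)$ is not smooth. Then one of the following holds:

\smallskip

\noindent
{\rm (a)} $v(z) \in R'$, and $\partial_u$ lifts to a vector field on $S$ near $z$ that annihilates $v$.

\smallskip

\noindent
{\rm (b)} $u(z) \in R$, and $\partial_v$ lifts to a vector field on $S$ near $z$ that annihilates $u$.
\end{proposition}

\begin{proof}
Suppose first that $z$ lies over a line $\Lambda_v$. The form (\ref{eqn:w}) restricts on $\Lambda_v$
to $\alpha_0 x_2 + \beta_0 y_2$. For $\delta = 0$, formula (\ref{eqn:Delta}) reads
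$$
\Delta = -(\alpha_0\beta_1 + \alpha_1\beta_0)^2 + 4\alpha_0\beta_0\gamma_2 + 4c\beta_0^3 + 4c'\alpha_0^3,
$$
which lies in the ideal $(\alpha_0,\beta_0)^2$. Since $\Delta$ has no multiple root on $\cK_v$, no
non-zero member of $\cK_v$ vanishes on $\Lambda_v$. Hence $S \to T$ is an isomorphism near $z$, and
$u$ restricts to a coordinate on $\Lambda_v$. By Lemma \ref{lem:T} (ii), the functions $t_1,t_2,t_3,u$
are coordinates at $z$, and $v$ depends on the first three only. This gives (a).

Otherwise, by Lemma \ref{lem:T} (i), we may assume that $z$ is the point $x = 0$ of the hypersurface
$$
c + \tau(\alpha x) + \tau(\beta x^{\#}) + c'\, \Nm(x) = 0,
$$
whose coefficients are functions of $(u,v)$. Since the fibre is singular at $z$, both $c$ and $\alpha$
vanish at $(u(z),v(z))$. By (\ref{eqn:Delta}), $\Delta \equiv 4c\, \Nm(\beta)$ modulo $(c,\alpha)^2$.
Thus $u(z) \in R$, and $\beta$ is a unit because this root is simple.

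The substitution $x \mapsto \beta x$ turns $\tau(\beta x^{\#})$ into $\Nm(\beta)(x_1^2 - x_0x_2)$, a
non-degenerate quadratic form. After a translation of $x$ depending on $(u,v)$, which preserves
$\Delta$, we may therefore assume that $\alpha$ is identically zero. Then
$\Delta = c\,(4\,\Nm(\beta) + 27\delta^2 c c'^2)$, so that $c$ is a unit times $u - u(z)$. By the Morse
lemma with parameters, $S$ has a local equation $t_1^2 + t_2^2 + t_3^2 = u - u(z)$. This gives (b).
\end{proof}

\subsection{Fixed points}
\label{subsec:fixed}

The group $E[2]$ acts on the $u$-line as a Klein four-group preserving $R$, and acts trivially on the
$v$-line. The fixed pairs of its three involutions are disjoint orbits, and $R$ has four points. So we
may choose an involution $\sigma \in E[2]$ having no fixed point in $R$.

Let $\rho$ be the automorphism of $S$ of order $3$ defined by $\eta$. It permutes $R'$ cyclically.
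It acts trivially on the $u$-line, since a Klein four-group is its own centralizer in $\PGL_2$. We
normalize the coordinates so that
$$
\sigma(u,v) = (-u,v), \qquad \rho(u,v) = (u,\zeta v),
$$
where $\zeta$ is a primitive cube root of unity. Then $R, R' \subset \bC^*$. Let $\Gamma$ be the cyclic
group of order $6$ generated by $\sigma$ and $\rho$.

\begin{lemma}\label{lem:fixed}
Let $C$ be a smooth irreducible projective curve.

\smallskip

\noindent
{\rm (i)} For any morphism $C \to S^{\sigma}$, the function $v$ has even degree on $C$.

\smallskip

\noindent
{\rm (ii)} For any morphism $C \to S^{\rho}$, the degree of $u$ on $C$ is divisible by $3$.

\smallskip

\noindent
{\rm (iii)} The group $\Gamma$ has a fixed point $z_0 \in S_{0,0}$.
\end{lemma}

\begin{proof}
(i) We may assume that $v$ is non-constant on $C$. The morphism $C \to T^{\sigma}$ yields a rational
map $C \times_{\bP^1} E \dashrightarrow P^{\sigma}$ over $E$. But $P^{\sigma}$ consists of the pairs
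$\{t, t + \sigma\}$, and is an irreducible double cover of $E$. So every component of
$C \times_{\bP^1} E$ has even degree over $E$. The sum of these degrees is the degree of $v$.

(ii) The set $S^{\rho}$ lies over $v \in \{0,\infty\}$. For such $v$, the automorphism $\rho$ permutes
the three factors of $T_v$ cyclically, and $T_v^{\rho}$ is a curve of degree $(1,1,1)$. This curve is
disjoint from the base locus $E$ of the pencil, on which $\rho$ acts by a translation. Hence $u$ has
degree $3$ on it.

(iii) follows from the holomorphic Lefschetz formula, since $S_{0,0}$ is a smooth rational surface.
\end{proof}

\subsection{A smooth family over affine space}
\label{subsec:family}

Let $\Gamma$ act on $Y := \bP^1 \times \bP^1$, with coordinates $(\lambda,\mu)$, by the same formulas
as on $(u,v)$. The quotient $\bar{Y}$ is again $\bP^1 \times \bP^1$, with coordinates
$(\lambda^2,\mu^3)$. Let $D \subset Y$ be the complement of $\bC^* \times \bC^*$.

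Fix $n \geq 1$, and a constant $\kappa \neq \pm 2$ that is not a value of
$\lambda^{2n} + \lambda^{-2n}$ on $R$, nor of $\mu^3 + \mu^{-3}$ on $R'$. For
$a = (a_0,\ldots,a_{n-1}) \in \bA^n$, consider the $\Gamma$-invariant functions
$$
h = h_a := (\lambda^{2n} + \lambda^{-2n} - \kappa)(\mu^3 + \mu^{-3} - \kappa)
+ \sum_{i=0}^{n-1} a_i \lambda^{2i},
$$
$$
\xi := \frac{\lambda}{u - \lambda}, \qquad \xi' := \frac{\mu}{v - \mu}.
$$
Let $\Sigma \subset (\bP^1)^3$ be the closure of the graph of
$(\lambda,\xi) \mapsto u = \lambda(1 + 1/\xi)$. The projection of $\Sigma$ to the
$(\lambda,\xi)$-plane is an isomorphism wherever $\lambda \in \bC^*$ or $\xi = \infty$. Define
$\Sigma'$ likewise from $(\mu,\xi',v)$.

Let $W \subset \Sigma \times \Sigma' \times \bA^n$ be the closure of the subvariety defined over
$Y \setminus D$ by
\begin{equation}\label{eqn:W}
\xi - \xi' = h.
\end{equation}
Over each point of $(Y \setminus D) \times \bA^n$, this is the graph of an isomorphism between the
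$u$-line and the $v$-line. Finally, let $\Theta \subset D$ be the finite set of points where
$\lambda \in R$, or $\mu \in R'$, or $\lambda^{2n} + \lambda^{-2n} = \kappa$, or
$\mu^3 + \mu^{-3} = \kappa$.

\begin{lemma}\label{lem:W}
Let $w \in W$ lie over $y \in Y$, and let $0 \leq i < n$. Then $\partial_{a_i}$ lifts to a vector field
on $W$ near $w$. If $u(w) \in R$, some lift annihilates $u$; if $v(w) \in R'$, some lift annihilates
$v$. If $y \notin \Theta$, all these lifts may be chosen to annihilate $\lambda$ and $\mu$.
\end{lemma}

\begin{proof}
We write down vector fields on $\Sigma \times \Sigma' \times \bA^n$ that preserve (\ref{eqn:W}).

\smallskip

\emph{Case 1: $y \notin D$.} The lift $\partial_{a_i} - \lambda^{2i}\partial_{\xi'}$ annihilates $u$,
and the lift $\partial_{a_i} + \lambda^{2i}\partial_{\xi}$ annihilates $v$.

\smallskip

\emph{Case 2: $y \in D$, and neither factor of $h_0$ vanishes at $y$.} Then $1/h$ is a unit times a
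monomial in local equations of the components of $D$. In particular, $\xi(w) = \infty$ or
$\xi'(w) = \infty$. Let $\partial$ denote either $\partial_{a_i}$, or $\partial_{\lambda}$ if
$\lambda(y) \in \bC^*$, or $\partial_{\mu}$ if $\mu(y) \in \bC^*$. Then $\varepsilon := \partial h/h$
is regular. We lift $\partial$ to
$$
\widetilde{\partial} := \partial + \varepsilon \cdot
\begin{cases}
(\xi' - \xi)\,\partial_{\xi'} & \text{if $\xi(w)$ is finite},\\
(\xi - \xi')\,\partial_{\xi} & \text{if $\xi'(w)$ is finite},\\
\xi\,\partial_{\xi} + \xi'\,\partial_{\xi'} & \text{if $\xi(w) = \xi'(w) = \infty$}.
\end{cases}
$$
This field is regular at $w$, and multiplies $\xi - \xi' - h$ by $\varepsilon$.

Suppose that $u(w) \in R$. If $\xi(w)$ is finite, then $\widetilde{\partial}_{a_i}$ annihilates $u$.
Otherwise $\lambda(y) = u(w) \in R$, so that $y \in \Theta$. Since $\widetilde{\partial}_{\lambda} u$
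equals $1$ at $w$, we may correct $\widetilde{\partial}_{a_i}$ by a multiple of
$\widetilde{\partial}_{\lambda}$ so that it annihilates $u$. The argument for $v$ is symmetric.

\smallskip

\emph{Case 3: $\lambda(y) \in \{0,\infty\}$ and $\mu^3 + \mu^{-3} = \kappa$ at $y$.} Let
$t = \lambda^{\pm 1}$ be the local coordinate vanishing at $y$. The function $H := t^{2n}h$ is regular
and restricts on $t = 0$ to $\mu^3 + \mu^{-3} - \kappa$, which has a simple zero at $y$. So $(t,H,a)$
are local coordinates on $Y \times \bA^n$. The field $\partial_{a_i}$, taken in these coordinates and
with $\xi,\xi'$ fixed, preserves (\ref{eqn:W}) and annihilates $u$.

Suppose that $v(w) \in R'$. Since $\mu(y) \notin R'$, the value $\xi'(w)$ is finite. The field
$$
\partial_{\xi} + \partial_{\xi'} \quad \text{if } \xi(w) = \infty, \qquad
\partial_{\xi'} - t^{2n}\partial_H \quad \text{if $\xi(w)$ is finite}
$$
is regular at $w$, preserves (\ref{eqn:W}) and annihilates $a$. Its derivative of $v$ at $w$ is
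non-zero. So we may use it to correct our lift, as in Case 2.

The remaining case, where $\mu(y) \in \{0,\infty\}$ and $\lambda^{2n} + \lambda^{-2n} = \kappa$ at $y$,
is symmetric, with $t = \mu^{\pm 1}$ and $H = t^3 h$.
\end{proof}

The part of $W \times_{\bP^1 \times \bP^1} S$ where $(\lambda,\mu) \notin D$, $u \notin R$ and
$v \notin R'$ is smooth over $\bA^n$ with non-empty irreducible fibres, and $\Gamma$ acts freely on it.
Let $\widetilde{M}$ be its closure, and let $M$ be the functorial resolution of $\widetilde{M}/\Gamma$.
We obtain a projective morphism
$$
M \longrightarrow \bar{Y} \times \bA^n.
$$
Denote by $M_a$ the fibre at $a \in \bA^n$, and by $\bar{\Theta} \subset \bar{Y}$ the image of $\Theta$.

\begin{proposition}\label{prop:M}
{\rm (i)} The morphism $M \to \bA^n$ is smooth. Each $M_a$ is irreducible, and the general fibre of
$M_a \to \bar{Y}$ is a rationally connected threefold.

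\smallskip

\noindent
{\rm (ii)} Let $U$ be a smooth projective variety of pure dimension $d$, with a morphism
$U \to \bar{Y}$ that is smooth at all points over $\bar{\Theta}$. If $M_a \times_{\bar{Y}} U$ is
smooth of dimension $d + 3$ for $a = 0$, then it is so for all $a \in \bA^n$.
\end{proposition}

\begin{proof}
We claim that $\partial_{a_i}$ lifts near every point of $M$, and that away from $\bar{\Theta}$ the
lift may be chosen tangent to the fibres of $M \to \bar{Y}$.

Consider a point $(w,z)$ of $W \times_{\bP^1 \times \bP^1} S$. If $(u,v)$ is smooth at $z$, then any
field provided by Lemma \ref{lem:W} lifts to the fibre product. In case (a) of Proposition
\ref{prop:sep}, we take a field that annihilates $v$; in case (b), a field that annihilates $u$. It
lifts to the fibre product by that proposition. Its flow preserves the irreducible component
$\widetilde{M}$. After averaging over the stabilizer of $(w,z)$ in $\Gamma$, the field descends to
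$\widetilde{M}/\Gamma$, and then lifts to $M$. This proves the claim.

(i) By the claim, $M \to \bA^n$ is a submersion. It is proper with connected general fibre, so all its
fibres are irreducible. Each $M_a$ thus contains as a dense open subset the quotient by $\Gamma$ of the
fibre at $a$ of the open set used to define $\widetilde{M}$. So the general fibre of $M_a \to \bar{Y}$
is birational to a del Pezzo fibration over $\bP^1$.

(ii) Consider the closed set of points of $M \times_{\bar{Y}} U$ at which the tangent space to the
fibre over $\bA^n$ has dimension greater than $d + 3$. It contains no point over $\bar{\Theta}$. By the
claim, it is preserved by local flows lifting all the $\partial_{a_i}$. Hence its image in $\bA^n$ is
open. This image is also closed and does not contain $0$, so it is empty.
\end{proof}

\section{Variation}
\label{sec:var}

\subsection{Rational points}
\label{subsec:points}

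In this subsection, $Z$ denotes a smooth irreducible projective surface with a generically finite
morphism $Z \to \bar{Y}$ of degree prime to $6$, \'etale over the generic points of the lines
$\lambda^2 = 0$ and $\mu^3 = 0$. Let $K := \bC(Z)$, and let $M_{a,K}$ be the generic fibre of
$M_a \times_{\bar{Y}} Z \to Z$. This is a smooth projective, geometrically irreducible threefold
over $K$.

Fix $a \in \bC^n$, and set
$$
F := K(M_{a,K}), \qquad \widetilde{F} := F \otimes_{\bC(\bar{Y})} \bC(Y).
$$
Then $\widetilde{F} = F(\lambda,\mu)$ is a Galois extension of $F$ with group $\Gamma$.

\begin{lemma}\label{lem:nopoint}
There is no $\Gamma$-equivariant point $z \in S(\widetilde{F})$ such that $u(z) = \lambda$ or
$v(z) = \mu$.
\end{lemma}

\begin{proof}
We use the going-down argument of Koll\'ar and Szab\'o (see the appendix to \cite{RY00}). Let
$\widetilde{Z} := Z \times_{\bar{Y}} Y$. Since $\widetilde{Z} \to Y$ has odd degree, there is an
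irreducible curve $C \subset \widetilde{Z}$ of odd degree over the line $\lambda = 0$. It is fixed
pointwise by $\sigma$, and $\widetilde{Z}$ is smooth at its generic point.

The field $\widetilde{F}$ is the function field of the pull-back of $S$ under the rational map
$$
\widetilde{Z} \times \bP^1 \dashrightarrow \bP^1 \times \bP^1, \qquad
u = \lambda\Big(1 + \frac{1}{\xi' + h_a}\Big), \quad v = \mu\Big(1 + \frac{1}{\xi'}\Big),
$$
where $\xi'$ is the coordinate on $\bP^1$. Since $h_a$ has a pole along $C$, this map is defined at the
generic point of $C \times \{-1\}$, and sends it to $(0,0)$. Hence the pull-back of $S$ is smooth at
the generic point of the curve $C \times \{-1\} \times \{z_0\}$, where $z_0$ is as in Lemma
\ref{lem:fixed} (iii). This curve is fixed pointwise by $\sigma$.

Choose a regular system of parameters at its generic point, consisting of eigenvectors of $\sigma$. The
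associated lexicographic valuation of $\widetilde{F}$ is $\sigma$-invariant. Its residue field is
$\bC(C)$, with the trivial action. Since $S$ is projective, any equivariant point $z$ specializes to a
point of $S^{\sigma}(\bC(C))$. If $v(z) = \mu$, this contradicts Lemma \ref{lem:fixed} (i), because
$\mu$ has odd degree on $C$.

Likewise, some curve in $\widetilde{Z}$ has degree prime to $3$ over the line $\mu = 0$. The same
argument, with $\rho$, the coordinate $\xi$ and Lemma \ref{lem:fixed} (ii), rules out $u(z) = \lambda$.
\end{proof}

\begin{proposition}\label{prop:count}
There are only countably many $b \in \bC^n$ such that $M_{b,K}$ has an $F$-point. In particular, only
countably many of the $M_{b,K}$ have a $K$-point, and only countably many are stably birational to
$M_{a,K}$ over $K$.
\end{proposition}

\begin{proof}
The field $F$ is finitely generated over $\bC$, so the $F$-points of all the $M_{b,K}$ are parametrized
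by countably many varieties. If the first assertion fails, there are thus a smooth projective curve
$C$, a non-constant rational map $b : C \dashrightarrow \bA^n$, and a point of $M_{b,K}$ over $F(C)$.

Over the generic point of $\bar{Y}$, the quotient map $\widetilde{M} \to \widetilde{M}/\Gamma$ is the
pull-back of the $\Gamma$-torsor $Y \to \bar{Y}$. Hence we obtain an equivariant point
$z \in S(\widetilde{F}(C))$ whose coordinates satisfy $\xi = \xi' + h_b$ in $\bP^1$.

Let $c \in C$ be a pole of $b$. It defines a $\Gamma$-invariant valuation of $\widetilde{F}(C)$ with
residue field $\widetilde{F}$. The function $h_b$ has a pole for this valuation, since the powers
$\lambda^{2i}$ are linearly independent over $\bC$. So $\xi$ or $\xi'$ specializes to $\infty$. In other
words, $z$ specializes to an equivariant point of $S(\widetilde{F})$ with $u = \lambda$ or $v = \mu$.
This contradicts Lemma \ref{lem:nopoint}.

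Finally, if $M_{b,K}$ is stably birational to $M_{a,K}$, then it has a point over a purely
transcendental extension of $F$. Being projective, it has a point over $F$.
\end{proof}

\subsection{Base change to a rational threefold}
\label{subsec:bc}

If $Z$ is of general type, Proposition \ref{prop:count} distinguishes the complex varieties
$M_a \times_{\bar{Y}} Z$. These are not rationally connected. We now make them appear as the double
locus in a degeneration of rationally connected varieties.

Consider $\bar{Y} \times \bP^1 \times \bP^1$ with coordinates $(\lambda^2,\mu^3,r,r')$. Let $L$ be the
form of multidegree $(1,0,1,0)$ defining the divisor $r = \lambda^2$. Let $\Phi$ and $\Psi$ be general
forms of multidegrees $(0,5,5,5)$ and $(1,5,6,5)$. By Bertini's theorem, $L$, $\Phi$ and $\Psi$ define
smooth divisors with normal crossings on $\bar{Y} \times \bP^1 \times \bP^1$, on its fibres over
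$\bar{\Theta}$, and on $M_0 \times \bP^1 \times \bP^1$. Applying Proposition \ref{prop:M} (ii) to their
intersections, we see that \emph{they define smooth divisors with normal crossings on
$M_a \times \bP^1 \times \bP^1$, for every $a \in \bA^n$}.

For a scalar $s$, define
$$
X_{a,s} := \{ L\Phi + s\Psi = 0 \} \subset M_a \times \bP^1 \times \bP^1.
$$

\begin{lemma}\label{lem:smooth}
For all but finitely many $s \in \bC$, the $X_{a,s}$ form a smooth projective family of rationally
connected sixfolds over $\bA^n$.
\end{lemma}

\begin{proof}
We have $X_{a,s} = M_a \times_{\bar{Y}} U_s$, where $U_s \subset \bar{Y} \times \bP^1 \times \bP^1$ is
defined by the same equation. By the normal crossing conditions, for general $s$ the threefold $U_s$,
its fibres over $\bar{\Theta}$ and the sixfold $X_{0,s}$ are smooth. So all the $X_{a,s}$ are smooth
of dimension $6$, by Proposition \ref{prop:M} (ii).

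The threefold $U_s$ is irreducible, and is rational since its equation is linear in $\lambda^2$. The
morphism $X_{a,s} \to U_s$ has connected fibres, and its general fibre is rationally connected. Hence
$X_{a,s}$ is rationally connected.
\end{proof}

Let $Z$ be the surface $\Phi = 0$ in the space $(\bP^1)^3$ with coordinates $(\mu^3,r,r')$. Its
canonical class is ample. We map $Z$ to $\bar{Y}$ by $(r,\mu^3)$; this morphism has degree $5$ and
satisfies the assumptions of Subsection \ref{subsec:points}. The fibre $X_{a,0}$ has two components
$$
X'_a := \{L = 0\} \cong M_a \times \bP^1, \qquad X''_a := \{\Phi = 0\} \cong M_a \times_{\bP^1} Z,
$$
where the latter fibre product is taken over the $\mu^3$-line. They meet along
$$
X'_a \cap X''_a \cong M_a \times_{\bar{Y}} Z.
$$

Let $\bK$ be the field of Puiseux series over $\bC$ in the variable $s$, and $\bK^{\circ}$ its
valuation ring. We use the following form of the specialization theorem (see \cite{NS19, NO21}).
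To each smooth projective variety over $\bK$ is attached an element $\Vol$ of the free abelian group on
stable birational classes of complex varieties. It depends only on the stable birational class over
$\bK$. Suppose that the variety has a projective model over $\bK^{\circ}$ whose special fibre has two
smooth components $X'$, $X''$ with irreducible intersection, and which is smooth except for local
equations $t_1t_2 = s$ along $X' \cap X''$. Then $\Vol = [X'] + [X''] - [X' \cap X'']$.

\begin{proposition}\label{prop:vol}
Let $\Omega \subset (\bK^{\circ})^n$ be a set of points $b$ such that the varieties $X_{b,s}$ are all
stably birational over $\bK$. Then the set of their reductions $\bar{b} \in \bC^n$ is countable.
\end{proposition}

\begin{proof}
The equation $L\Phi + s\Psi = 0$ defines a model of $X_{b,s}$ over $\bK^{\circ}$. Blow up the ideal
$(L,s)$. In the chart $s = Lt$ we get $\Phi = -t\Psi$, and in the chart $L = st$ we get $\Psi = -t\Phi$.
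By the normal crossing property, the new model is of the above type. Its components and their
intersection are birational to the original ones. Hence
\begin{equation}\label{eqn:vol}
\Vol(X_{b,s}) = [X'_{\bar{b}}] + [X''_{\bar{b}}] - [M_{\bar{b}} \times_{\bar{Y}} Z].
\end{equation}

We check that the last term seldom cancels. The variety $X'_{\bar{b}}$ is rationally connected, while
the projections of the two other varieties to $Z$ are their maximal rationally connected fibrations.
The morphism $\mu^3 : M_{\bar{b}} \to \bP^1$ has a rationally connected general fibre, and hence a
section. So $X''_{\bar{b}} \to Z$ has a section. On the other hand, by Proposition \ref{prop:count},
$M_{\bar{b}} \times_{\bar{Y}} Z \to Z$ has no rational section for $\bar{b}$ outside a countable set.
Now the existence of a rational section of the maximal rationally connected fibration is a stable
birational invariant of smooth projective varieties, by the Lang--Nishimura lemma. Thus, for $\bar{b}$
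outside this countable set, the last term of (\ref{eqn:vol}) is the unique class with a negative
coefficient.

If $\Omega$ had uncountably many reductions, then uncountably many of the
$M_{\bar{b}} \times_{\bar{Y}} Z$ would be stably birational to one of them. Each such equivalence
induces a birational automorphism of $Z$, and there are only finitely many of these. So uncountably
many of the $M_{\bar{b},K}$ would be stably birational to one another over $K$. This contradicts
Proposition \ref{prop:count}.
\end{proof}

\subsection{Proofs of the main results}
\label{subsec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Embed $B$ in some $\bA^n$. Choose a countable algebraically closed field $k_0 \subset \bC$ over which
$B$, $M \to \bar{Y} \times \bA^n$, $\Phi$ and $\Psi$ are defined, and choose $s \in \bC$
transcendental over $k_0$ and as in Lemma \ref{lem:smooth}. Let $f : X \to B$ be the family of the
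$X_{b,s}$, $b \in B$. It is smooth and projective, and its fibres are rationally connected sixfolds.

The pairs $(a,b) \in B \times B$ with stably birational fibres form a countable union of irreducible
locally closed subsets $\cR$, defined over the algebraic closure $k_1$ of $k_0(s)$. It suffices to show
that $\dim \cR \leq \dim B$ whenever $\cR$ dominates the first factor.

Suppose the contrary. Embed $k_1$ in $\bK$ over $k_0$, by sending $s$ to the variable. Since $B(\bC)$
is Zariski dense in $B_{\bK}$, there is a point $(a,b) \in \cR(\bK)$ with $a \in B(\bC)$. Every
component of a fibre of the second projection $\cR \to B$ has positive dimension. Hence there is a
locally closed irreducible curve $C \subset \bA^n_{\bK}$ through $a$, all of whose $\bK$-points have
stably birational fibres.

Choose $m$ such that $C$ is defined over $\bC(\!(s^{1/m})\!)$, and take its closure in the affine space
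over $\bC[\![s^{1/m}]\!]$. This closure is flat, and its special fibre contains $a$; so that fibre is a
curve. By flatness, all but finitely many of its complex points are reductions of $\bK$-points of $C$.
This contradicts Proposition \ref{prop:vol}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
(i) Take $B = \bA^1$. A stable birational type occurring uncountably many times would occur on a dense
open subset of $\bA^1$, which is excluded by Theorem \ref{thm:main}. Extend the family to a morphism
from a smooth projective variety to $\bP^1$; this variety is rationally connected by \cite{GHS03}.

(ii) The group $B := G/G_{\ant}$ is affine. Pull back to $G$ the family over $B$ given by Theorem
\ref{thm:main}; the result is invariant under $G_{\ant}$. Suppose that the translations preserving its
birational type have uncountably many images $g \in B$. For each such $g$, the fibres at $b$ and $gb$
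are birational for all $b$ outside a hypersurface $B_g \subset B$. Uncountably many of the $B_g$ have
the same degree. Choose finitely many very general points of $B$ that do not all lie on a hypersurface
of that degree. One of these points lies outside uncountably many $B_g$, which contradicts Theorem
\ref{thm:main}.
\end{proof}

\begin{remark}\label{rem:complete}
The parameter of our families is the relative position of the $u$-line and the $v$-line, that is, a
point of the affine variety $\PGL_2$. It is constant along any complete curve, and along any anti-affine
group. Examples with rationally connected fibres over $\bP^1$ or over an abelian variety would therefore
require a different source of moduli.
\end{remark}

\end{document}
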